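\documentclass[10pt]{article}
\usepackage{amsmath,amsthm,amssymb}

\newtheorem{problem}{Problem}
\newtheorem{theorem}{Theorem}[section]
\newtheorem{proposition}[theorem]{Proposition}
\newtheorem{definition}[theorem]{Definition}
\newtheorem{lemma}[theorem]{Lemma}
\newtheorem{remark}[theorem]{Remark}
\numberwithin{equation}{section}

\newcommand{\R}{\mathbb{R}}
\newcommand{\C}{\mathbb{C}}
\newcommand{\mD}{\mathcal{D}}
\newcommand{\mG}{\mathcal{G}}
\newcommand{\mL}{\mathcal{L}}
\newcommand{\mM}{\mathcal{M}}
\newcommand{\mT}{\mathcal{T}}
\newcommand{\mW}{\mathcal{W}}
\newcommand{\bx}{\mathbf{x}}
\newcommand{\re}{\operatorname{Re}}
\newcommand{\dist}{\operatorname{dist}}

\title{\bf Recovering a memory kernel under thermostat control: arbitrary sensors and degenerate data}
\author{Claude}
\date{Autonomous unpublished manuscript}

\begin{document}
\maketitle

\begin{abstract}
We look for the memory kernel of a heat conductor, regulated by a boundary thermostat, from one scalar measurement $\Phi(u)$. Cavaterra and Guidetti solved this problem for averages with a weight in $H^2_0(\Omega)$, under the condition $\Phi(Au_0)\ne0$. For every functional $\Phi$ on $H^2(\Omega)$ and every $\gamma>0$, we give a necessary and sufficient condition for global solvability with data of Sobolev order $\gamma$. It implies uniqueness and local Lipschitz stability, and we make it explicit for boundary sensors, for weights in $H^1(\Omega)$, and for interior sensors with a degeneracy of any finite order. For a body initially at rest the degeneracy has infinite order. We prove that the temperature at almost any point still determines a kernel in $H^{1/2}$, and that the exponent $1/2$ is sharp.
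\end{abstract}

\section{Introduction}

We study the temperature $u$ of a body with thermal memory, which fills a bounded domain $\Omega\subset\R^n$ and exchanges heat through its boundary $\Gamma$. A thermostat reads the quantity
$$
\mM(u)=\int_\Omega\omega_1u\,dx+\int_\Gamma\omega_2u\,d\sigma
$$
and adjusts the external temperature $\phi(t)u_A+u_B$ by means of a causal, usually nonlinear, operator $\mW$. Hysteresis operators \cite{Vi} are the main examples. We set $Q_T=(0,T)\times\Omega$, $\Sigma_T=(0,T)\times\Gamma$, $(h*k)(t)=\int_0^th(t-s)k(s)\,ds$ and
$$
A=\sum_{i,j=1}^nD_{x_i}(a_{ij}D_{x_j}),\qquad B=\sum_{i=1}^nb_iD_{x_i}+b_0 .
$$
With $\epsilon>0$, the model of \cite{CG} is the following.

\begin{problem}\label{P1}
Given the kernel $h$, find $u$ such that
\begin{equation}\label{direct}
\left\{\begin{array}{ll}
D_tu=Au+h*Au+f&\mbox{in }Q_T,\\[2pt]
Bu+h*Bu+q=\phi u_A+u_B-u&\mbox{on }\Sigma_T,\\[2pt]
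\epsilon\phi'+\phi=\mW(\mM(u))+u_C&\mbox{in }(0,T),\\[2pt]
u(0,\cdot)=u_0,\quad\phi(0)=\phi_0 .
\end{array}\right.
\end{equation}
\end{problem}

When $h$ is unknown, we add the record $g$ of a linear sensor $\Phi$.

\begin{problem}\label{P2}
Find $u$ and $h$ satisfying (\ref{direct}) and $\Phi(u(t,\cdot))=g(t)$ in $(0,T)$.
\end{problem}

Cavaterra and Guidetti \cite{CG} obtained global existence and uniqueness for Problem \ref{P2} when
\begin{equation}\label{old}
\Phi(u)=\int_\Omega\omega u\,dx,\qquad\omega\in H^2_0(\Omega),\qquad\Phi(Au_0)\neq0 ;
\end{equation}
see also \cite{CG2,Gu}. They differentiate in time as in \cite{LS} and continue the solution as in \cite{CoGu}. Conditions (\ref{old}) exclude boundary and point thermometers. They also exclude a uniform initial temperature.

Other measurements have been treated in the absence of feedback. Janno and von Wolfersdorf \cite{JW} used the Laplace transform to get sufficient conditions for solvability with data on $(0,\infty)$, including a point measurement in one dimension. Avdonin, Ivanov and Wang \cite{AIW} proved uniqueness from boundary data on a finite time interval for the one-dimensional Gurtin--Pipkin equation. Recently, the order of the singularity of a kernel was recovered from the mean temperature in \cite{SSV}. We borrow the Laplace transform from \cite{JW,AIW}. The use of exponential weights for global results goes back to Bukhgeim \cite{Bu}; see also \cite{Ja}.

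Here we determine what should replace (\ref{old}). For an arbitrary sensor, Theorem \ref{main} characterizes global solvability in terms of linear problems which involve no thermostat. Theorem \ref{explicit} reduces this criterion to the nonvanishing of one number in three classes of examples, and one of them contains (\ref{old}). Theorem \ref{rest} concerns a body which starts from rest and is heated only by the thermostat. The record of an interior thermometer is then flat at $t=0$, so no number of differentiations leads to an equation of the second kind. We prove uniqueness nevertheless, and we find the exact Sobolev regularity of the kernel that it requires.

We now fix the notation. Functions are complex valued, and $C,c$ are positive constants. We set
$$
H^{\alpha,\beta}(Q_T)=H^\alpha(0,T;L^2(\Omega))\cap L^2(0,T;H^\beta(\Omega)),
$$
and similarly on $\Sigma_T$. Functions of $t$ vanish for $t<0$ and, unless another extension is chosen, for $t>T$. The Laplace transform is denoted by a hat, $\Pi_\sigma=\{\re s>\sigma\}$, and $\|k\|_\sigma$ is the norm of $e^{-\sigma t}k$ in $L^2(0,T)$, possibly vector valued. Thus $\|k\|_\sigma\to0$ as $\sigma\to\infty$, and
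\begin{equation}\label{hat}
\|\hat k(s)\|\le\sqrt T\,\|k\|_\sigma\ \ (\re s\ge\sigma),\qquad\|\hat k(s)\|\le(2\re s)^{-1/2}\|k\|_0\ \ (\re s>0).
\end{equation}
Limits as $\re s\to\infty$ are uniform in $\operatorname{Im}s$. We write $D^\gamma$ for the causal convolution operator with symbol $s^\gamma$, and ${}_0H^\gamma=D^{-\gamma}L^2(0,T)$, with norm $\|D^\gamma k\|_0$. For integer $\gamma$, this is the space of $k\in H^\gamma(0,T)$ whose derivatives of order less than $\gamma$ vanish at $0$.

We shall use the following classical facts, for functions with values in Hilbert spaces.

\begin{theorem}\label{facts}
(I) A holomorphic function in $\Pi_\sigma$ whose $L^2$ norms on vertical lines are bounded is the transform of some $k$ with $e^{-\sigma t}k\in L^2(\R^+)$. If $s^\alpha\hat k$ has the same property, then $k\in H^\alpha(0,T)$. If $\hat k_1=N\hat k_2$, with $N$ holomorphic in $\Pi_\sigma$, then $\|k_1\|_\sigma\le\sup\|N\|\,\|k_2\|_\sigma$.

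(II) A polynomially bounded holomorphic function $\Psi$ in $\Pi_\sigma$ is the transform of a distribution supported in $[0,\infty)$. This distribution vanishes in $(-\infty,T)$ if and only if $\Psi(s)=O(e^{-T's})$ as $s\to+\infty$ in $\R$, for every $T'<T$.

(III) If $k_1,k_2\in L^1(0,T)$ are scalar and $k_1*k_2=0$ in $(0,T)$, then $k_j=0$ in $(0,\tau_j)$, with $\tau_1+\tau_2\ge T$.

(IV) If $\|k_1\|_{L^2(0,\tau)}\le C\|k_2\|_{L^2(0,\tau)}$ for all $\tau\le T$, then $\|k_1\|_\sigma\le C\|k_2\|_\sigma$ for all $\sigma\ge0$.
\end{theorem}

\begin{proof}
(I) and (II) are Paley--Wiener theorems. In (II) one also applies the Phragm\'en--Lindel\"of principle to $e^{T's}\Psi$ in two quadrants. (III) is Titchmarsh's theorem \cite{Ti}. For (IV), integrate by parts in $\|k\|_\sigma^2$.
\end{proof}

Section \ref{s2} contains the statements. Sections \ref{s3}--\ref{s5} deal with the linear problem, the measurement and the feedback, and Theorem \ref{main} is proved in Section \ref{s6}. In Section \ref{s7} we compute the criterion, and in Section \ref{s8} we study the body at rest.

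\section{Statement of the problem and main results}\label{s2}

Let $\nu$ be the outer unit normal, $a_\nu=\sum a_{ij}\nu_i\nu_j$ and $b_\nu=\sum b_i\nu_i$. We assume:

\medskip
{\it (H1) $\Omega$ is bounded, with boundary of class $C^\infty$.

(H2) The coefficients of $A$ and $B$ are of class $C^\infty$ and $b_\nu\ne0$ on $\Gamma$. For $|\theta|\le\pi/2$, the operator $e^{i\theta}D_t^2+A$ is properly elliptic in $\R\times\overline\Omega$ and $B$ covers it, in the sense of \cite[Chap.~4]{LM}.

(H3) $f\in H^1(0,T;L^2(\Omega))$, $u_0\in H^2(\Omega)$, and $\Phi$ is a bounded linear functional on $H^2(\Omega)$.

(H4) $q,u_A,u_B\in H^1(0,T;H^{1/2}(\Gamma))$, $u_C\in L^2(0,T)$, $\omega_1\in L^2(\Omega)$, $\omega_2\in L^2(\Gamma)$, and on $\Gamma$
$$Bu_0+u_0=\phi_0u_A(0)+u_B(0)-q(0).$$

(C) $\mW$ maps $H^1(0,T)$ into $L^2(0,T)$, and there is $L$ such that, if $y_1(0)=y_2(0)$ and $\tau\le T$,
$$\|\mW(y_1)-\mW(y_2)\|_{L^2(0,\tau)}\le L\|y_1'-y_2'\|_{L^2(0,\tau)}.$$}

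Condition (C) allows derivative action in the controller. It follows from the assumption made in \cite{CG}:

\medskip
{\it (C$'$) $\mW$ maps $C([0,T])\cap BV([0,T])$ into itself, and for all $\tau\le T$
$$\|\mW(y_1)-\mW(y_2)\|_{C([0,\tau])}\le L\|y_1-y_2\|_{C([0,\tau])}.$$}

By a \emph{solution} we mean a pair $(u,h)\in H^{1,2}(Q_T)\times L^2(0,T)$ with $\mM(u)\in H^1(0,T)$.

Let $X=L^2(0,T;\C\times H^{1/2}(\Gamma))$. For $\bx=(h,\xi)\in X$, we denote by $u[\bx]\in H^{1,2}(Q_T)$ the solution (see Lemma \ref{linear}) of
\begin{equation}\label{lin}
D_tu=Au+h*Au+f,\qquad Bu+h*Bu+u=Bu_0+u_0+1*\xi,\qquad u(0)=u_0 .
\end{equation}
We set $u^*=u[0]$, $g^*=\Phi(u^*)$ and $\mD_\gamma=g^*+{}_0H^\gamma$. We also set $\zeta=\Phi(z)$, where $z\in H^{1,2}(Q_T)$ solves
$$
D_tz=Az+Au^*,\qquad Bz+z=-Bu^*,\qquad z(0)=0 .
$$

\begin{definition}
The sensor $\Phi$ has order $\gamma>0$ if $\Phi(u[\bx])\in\mD_\gamma$ for every $\bx\in X$.
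\end{definition}

This property, like $\mD_\gamma$ and $\zeta$, depends only on $A,B,f,u_0$ and $\Phi$. Our main result is the following.

\begin{theorem}\label{main}
Assume (H1)--(H4) and (C), and let $\gamma>0$. Let $\mathcal R$ be the set of those $g$ for which Problem \ref{P2} has a solution. Consider the condition
\begin{equation}\label{crit}
\zeta*L^2(0,T)={}_0H^\gamma .
\end{equation}

(I) If $\Phi$ has order $\gamma$ and (\ref{crit}) holds, then $\mathcal R=\mD_\gamma$ and the solution is unique. The map $g\mapsto h$ is a locally Lipschitz bijection of $\mD_\gamma$ onto $L^2(0,T)$.

(II) If $\Phi$ has order $\gamma$ and (\ref{crit}) fails, then $\mathcal R$ is a meagre subset of $\mD_\gamma$.

(III) If $\Phi$ does not have order $\gamma$, then $\mathcal R\not\subset\mD_\gamma$ for some $q$ satisfying (H4).
\end{theorem}

So $\mathcal R=\mD_\gamma$ for all admissible $q$ if and only if $\Phi$ has order $\gamma$ and (\ref{crit}) holds. In particular, existence for all such data forces uniqueness and stability.

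\begin{theorem}\label{explicit}
Assume (H1)--(H3). In each of the following cases $\Phi$ has order $\gamma$, and (\ref{crit}) holds if and only if $\kappa\ne0$.

(I) $\Phi(u)=\int_\Omega\omega u\,dx+\int_\Gamma\omega_\Gamma u\,d\sigma$, with $\omega\in L^2(\Omega)$ and $\omega_\Gamma\in L^2(\Gamma)$. Here
$$\gamma=\frac32,\qquad\kappa=-\int_\Gamma\frac{\sqrt{a_\nu}}{b_\nu}\,\omega_\Gamma\,Bu_0\,d\sigma .$$

(II) $\Phi(u)=\int_\Omega\omega u\,dx$, with $\omega\in H^1(\Omega)$. Here
$$\gamma=2,\qquad\kappa=\Phi(Au_0)-\int_\Gamma\frac{a_\nu}{b_\nu}\,\omega\,Bu_0\,d\sigma .$$

(III) $\Phi$ is supported in a compact set $K\subset\Omega$, and $u_0$, $f$ are of class $C^\infty$ near $K$ and $[0,T]\times K$, respectively. Set $d_0=u_0$, $d_i=D_t^{i-1}f(0)$ for $i\ge1$, and $c_{ij}=\Phi(A^jd_i)$. Let $N\ge1$ be such that $c_{ij}=0$ whenever $j\ge1$ and $i+j<N$. Here
$$\gamma=N+1,\qquad\kappa=\sum_{i+j=N}j\,c_{ij}.$$
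\end{theorem}

\begin{remark}\label{compare}
{\rm In case (II), suppose that $v_0:=Au_0+f(0)\in H^1(\Omega)$. Then $D_tu^*\in H^{1,2}(Q_T)$, by \cite[Chap.~4, Theorem 5.3]{LM}. Hence $\mD_2$ consists of the $g\in H^2(0,T)$ with $g(0)=\Phi(u_0)$ and $g'(0)=\Phi(v_0)$. Under (\ref{old}) we have $\kappa=\Phi(Au_0)$, and we recover the existence and uniqueness of \cite{CG}. The higher regularity of $u$ stated there is discussed in Proposition \ref{reg}.

In case (III), $\mD_{N+1}$ consists of the $g\in H^{N+1}(0,T)$ with $g^{(l)}(0)=\sum_{i+j=l}c_{ij}$ for $0\le l\le N$; see (\ref{exp}). If $f=0$, it suffices that $\Phi(A^ju_0)\ne0$ for some $j\ge1$. If $n\le3$, point thermometers are included.}
\end{remark}

\begin{remark}\label{twin}
{\rm The last condition in (\ref{old}) cannot simply be deleted, even for uniqueness. Let $u_0\in C_0^\infty(\Omega)$ satisfy $\Phi(Au_0)=\mM(Au_0)=0$, and let $h_1,h_2\in L^2(0,T)$ be arbitrary. The functions $u_j=u_0-(t+t*h_{3-j})Au_0$, $j=1,2$, solve the first equation in (\ref{direct}) with kernel $h_j$ and the same source
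$$
f=-(2+1*h_1+1*h_2)Au_0+(t+t*h_1+t*h_2+t*h_1*h_2)A^2u_0 .
$$
They give the same $g$ and the same $\phi$, and satisfy the boundary condition with $q=\phi u_A+u_B$. Yet, if $\Phi(A^2u_0)\ne0$, we have $\Phi(Au_j(t))\ne0$ for all small $t>0$.}
\end{remark}

We turn to the body at rest, for which $\zeta=0$. We assume:

\medskip
{\it (H5) $n\le3$, the matrix $(a_{ij})$ is real, symmetric and positive definite, and $B=\sum a_{ij}\nu_iD_{x_j}$. The data $u_0,f,q,u_B,\phi_0$ vanish, and $u_A\in C^\infty(\Gamma)$ does not depend on $t$.}

\medskip
Let $\dist$ be the distance in $\overline\Omega$ for the Riemannian metric $(a_{ij})^{-1}$, and let $\varrho=\dist(\cdot,\Gamma)$. The cut locus of $\Gamma$ is a compact subset of $\Omega$ of measure zero. Any other point $x_0\in\overline\Omega$ is joined to $\Gamma$ by a unique shortest path, ending at a point $y_0$. Near this path $\varrho$ is smooth and boundary normal coordinates are defined (see \cite[Sec.~2.1]{KKL}). We assume:

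\medskip
{\it (H6) $\Phi(u)=u(x_0)$, where $x_0\in\overline\Omega$ is not in the cut locus and $u_A(y_0)\ne0$.}

\begin{theorem}\label{rest}
(I) Assume (H1)--(H6) and (C). Let $(u_1,h_1)$ and $(u_2,h_2)$ solve Problem \ref{P2} with the same $g$, and let $[0,\tau_0]$ be the largest initial interval on which the control $\phi_1$ of $u_1$ vanishes. Suppose that one of the following holds:

(a) $h_1-h_2\in H^{1/2}(0,T)$;

(b) $x_0\in\Gamma$;

(c) (C$'$) holds, $u_C\in C([0,T])\cap BV([0,T])$ and $\mW(0)(0)+u_C(0)\ne0$ (so that $\tau_0=0$).

\noindent Then $u_1=u_2$ in $Q_T$ and $h_1=h_2$ in $(0,T-\tau_0)$.

(II) Let $0\le\alpha<1/2$. There are real data satisfying (H1)--(H6) and (C$'$), with $u_C\in C^1([0,T])$, for which Problem \ref{P2} has two solutions with $\tau_0=0$ and kernels in $H^\alpha(0,T)$ that agree on no interval $(0,\tau)$.
\end{theorem}

The interval in (I) is optimal. Indeed $u_1=0$ for $t\le\tau_0$, so the values of $h_1$ in $(T-\tau_0,T)$ do not enter (\ref{direct}). In the setting of Theorem \ref{rest} we do not describe the set of attainable data, and we do not treat points of the cut locus.

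\section{The linear problem}\label{s3}

For $|s|\ge1$ we set
$$
\|U\|_{(s)}=\|U\|_{H^2(\Omega)}+|s|\,\|U\|_{L^2(\Omega)},\qquad|\beta|_{(s)}=\|\beta\|_{H^{1/2}(\Gamma)}+|s|^{1/4}\|\beta\|_{L^2(\Gamma)} .
$$
Interpolation and the trace inequality $\|U\|^2_{L^2(\Gamma)}\le C\|U\|_{L^2}\|U\|_{H^1}$ give
\begin{equation}\label{trace}
|s|^{1/2}\|U\|_{H^1(\Omega)}+|s|^{3/4}\|U\|_{L^2(\Gamma)}+|s|^{1/2}\,|U|_{(s)}+|BU|_{(s)}\le C\|U\|_{(s)} .
\end{equation}

\begin{lemma}\label{resolvent}
There are $\sigma_0\ge1$ and $\rho\in(0,1/4)$ with the following property. For $s\in\Pi_{\sigma_0}$, $|m-1|<\rho$, $F\in L^2(\Omega)$ and $\beta\in H^{1/2}(\Gamma)$, the problem
$$sU-mAU=F,\qquad mBU+U=\beta$$
has a unique solution $U=R(s,m)(F,\beta)$ in $H^2(\Omega)$. It is holomorphic in $(s,m)$, and
$$\|U\|_{(s)}\le C(\|F\|_{L^2}+|\beta|_{(s)}).$$
\end{lemma}

\begin{proof}
For the problem $sU-AU=F$, $BU=\beta$, unique solvability with this estimate is the theorem of Agranovich and Vishik (\cite{AV}, \cite[Chap.~4, Secs.~4--5]{LM}). By (\ref{trace}), our operator differs from that one by $O(|m-1|+|s|^{-1/2})$ in the above norms. We conclude by a Neumann series.
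\end{proof}

We extend $f$ to a compactly supported element of $H^1(\R^+;L^2(\Omega))$, so that $s\hat f$ is bounded. For $|\mu|<\rho$ and $\beta\in H^{1/2}(\Gamma)$ we set
$$
V(s,\mu,\beta)=R(s,1+\mu)\big(s\hat f+(1+\mu)Au_0,\ \beta-\mu Bu_0\big).
$$
By Lemma \ref{resolvent} and (\ref{trace}),
\begin{equation}\label{V}
\|V\|_{(s)}+|s|^{3/4}|\mM(V)|\le C\big(1+|s|^{1/4}(|\mu|+\|\beta\|_{H^{1/2}})\big).
\end{equation}

\begin{lemma}\label{linear}
For every $\bx\in X$, problem (\ref{lin}) has a unique solution $u[\bx]\in H^{1,2}(Q_T)$, and $\mM(u[\bx])\in H^1(0,T)$. Take any extension of $\bx$ with $e^{-\sigma t}\bx\in L^2(\R^+)$ for some $\sigma$. Then $u[\bx]$ is the restriction to $(0,T)$ of the function whose transform is
\begin{equation}\label{rep}
s^{-1}\big(u_0+V(s,\hat h,\hat\xi)\big)=R(s,1+\hat h)\big(u_0+\hat f,\ s^{-1}(Bu_0+u_0+\hat\xi)\big).
\end{equation}
\end{lemma}

\begin{proof}
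We have $\hat\bx\to0$ as $\re s\to\infty$, so $\|s^{-1}V\|_{(s)}\le C|s|^{-3/4}$ in a half-plane. By Theorem \ref{facts}(I), formula (\ref{rep}) defines a function $u\in H^{1,2}(Q_T)$ with $u(0)=u_0$, and $u$ solves (\ref{lin}). The transform of $D_t\mM(u)$ is $\mM(V)$, which is square integrable on vertical lines by (\ref{V}).

To prove uniqueness, extend the difference of two solutions to a compactly supported element of $H^{1,2}(\R^+\times\Omega)$. It solves the problem with zero initial value and with right-hand sides which vanish for $t<T$. By Lemma \ref{resolvent} its transform is $O(e^{-Ts})$ for real $s$, and Theorem \ref{facts}(II) applies.
\end{proof}

The same argument on $(0,\tau)$ shows that $\bx\mapsto u[\bx]$ is causal: $u[\bx]$ on $(0,\tau)$ depends only on $\bx$ on $(0,\tau)$. Finally, let $V_0=V(s,0,0)$. Differentiation in $\mu$ gives
\begin{equation}\label{dV}
\partial_\mu V(s,0,0)=R(s,1)\big(A(u_0+V_0),\,-B(u_0+V_0)\big)=s\hat z .
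\end{equation}

\section{The measurement map}\label{s4}

We set
$$
\mG(\bx)=D^\gamma\big(\Phi(u[\bx])-g^*\big),\qquad S(s,\mu,\beta)=s^{\gamma-1}\Phi\big(V(s,\mu,\beta)-V_0\big).
$$
Here $\mG(\bx)$ is a distribution in $(-\infty,T)$, and $\Phi$ has order $\gamma$ exactly when it always belongs to $L^2(0,T)$. The function $S$ is holomorphic and polynomially bounded in $s$. If $\varphi\in C_0^\infty(-\infty,T)$ and $\check\varphi(s)=\int_\R e^{st}\varphi\,dt$, then
\begin{equation}\label{pair}
\langle\mG(\bx),\varphi\rangle=\frac1{2\pi i}\int_{\re s=\sigma}S(s,\hat\bx(s))\,\check\varphi(s)\,ds
\end{equation}
whenever $\sigma>\sigma_0$ and $|\hat h|\le\rho/2$ for $\re s\ge\sigma$. By (\ref{hat}), this pairing is a continuous entire function of $\bx\in X$. We put $r_0=\rho/(2\sqrt T)$.

The next lemma turns the qualitative assumption on the order into estimates which are uniform in the weight. Its first step extends an observation of \cite{CoGu}, namely that convolution terms are affine in the late part of the unknowns.

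\begin{lemma}\label{uniform}
Let $\Phi$ have order $\gamma$. Then $\mG:X\to L^2(0,T)$ is holomorphic. There are $r\in(0,r_0]$ and $M$ such that, for every $\sigma\ge0$, the maps $\mG$, $\mG'$, $\mG''$ are bounded by $M$ in the ball $\|\bx\|_\sigma\le r$, all norms being computed with $\|\cdot\|_\sigma$.
\end{lemma}

\begin{proof}
The sets $\{\bx:\|\mG(\bx)\|_0\le j\}$ are closed and cover $X$. By Baire's theorem, $\|\mG\|_0\le M_1$ in a ball with some centre $\bx_0$ and radius $3r$, with $r\le r_0$. Choose $\tau>0$ such that $\|\bx_0\|_{L^2(0,\tau)}\le r$, and let $\bx_1$ be $\bx_0$ set equal to $0$ in $(0,\tau)$. Fix $\|\bx\|_0\le r$ and $\varphi\in C_0^\infty(0,T)$ with $\|\varphi\|_0\le1$.

Consider $P(\lambda)=\langle\mG(\bx+\lambda\bx_1),\varphi\rangle$. The $j$-th derivative of $S(s,\hat\bx+\lambda\hat\bx_1)$ at $\lambda=0$ is $O(|s|^Ce^{-j\tau\re s})$. So $P^{(j)}(0)=0$ for $j\tau\ge T$, by Theorem \ref{facts}(II), and $P$ is a polynomial of degree less than $T/\tau$. It is bounded by $M_1$ for $|\lambda-1|\,\|\bx_1\|_0<r$. Therefore $|P(0)|\le M$, with $M$ independent of $\bx$ and $\varphi$. This proves that $\|\mG(\bx)\|_0\le M$ for $\|\bx\|_0\le r$.

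For the same $\bx$ and $\varphi$, and for $\re\lambda\ge0$, formula (\ref{pair}) gives
$$
\Psi(\lambda):=\langle\mG(e^{\lambda t}\bx),e^{-\lambda t}\varphi\rangle=\frac1{2\pi i}\int_{\re s=\sigma_0+1}S(s+\lambda,\hat\bx(s))\,\check\varphi(s)\,ds .
$$
Thus $\Psi$ is holomorphic and polynomially bounded. On the imaginary axis $|\Psi|\le M$, since multiplication by $e^{\lambda t}$ is an isometry there. The Phragm\'en--Lindel\"of principle yields $|\Psi(\sigma)|\le M$ for all $\sigma\ge0$. This means that $\|\mG\|_\sigma\le M$ in the ball $\|\bx\|_\sigma\le r$.

These balls exhaust $X$. So $\mG$ is locally bounded and, its pairings being entire, it is holomorphic. After halving $r$ and increasing $M$, Cauchy's inequalities give the bounds on the derivatives.
\end{proof}

As $\mG(0)=0$, we can write
$$
\mG(h,\xi)=\Lambda h+\mathcal K\xi+\mathcal N(h,\xi),\qquad\mG'(0)(h,\xi)=\Lambda h+\mathcal K\xi .
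$$
By (\ref{dV}), $\Lambda h=D^\gamma(\zeta*h)$. Hence (\ref{crit}) says that $\Lambda$ maps $L^2(0,T)$ onto itself. We denote by $\Lambda_\tau$ the operator induced by $\Lambda$ in $L^2(0,\tau)$.

\begin{lemma}\label{Lambda}
Let $\Phi$ have order $\gamma$.

(I) If $\Lambda_\tau$ is onto for some $\tau\in(0,T]$, then $\Lambda$ is invertible, $\Lambda^{-1}$ is causal, and $\|\Lambda^{-1}k\|_\sigma\le C\|k\|_\sigma$ with $C$ independent of $\sigma\ge0$.

(II) If $\|h\|_0\le r$ and $\tau\le T/2$, then $\|\mathcal N(h,0)\|_{L^2(0,\tau)}\le C\tau^{1/2}$.
\end{lemma}

\begin{proof}
(I) The operator $\Lambda$ commutes with right translations. So we can solve $\Lambda h=k$ in finitely many steps of length $\tau$. If $\Lambda h=0$, choose $k$ with $\Lambda k=1$. Then $1*h=(\Lambda k)*h=k*\Lambda h=0$, so $h=0$. The bounded inverse commutes with right translations, hence it is causal, and Theorem \ref{facts}(IV) applies.

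(II) For $0\le\theta\le1$, let $\alpha$ be the distribution with transform $\partial_\mu^2S(s,\theta\hat h,0)$. Then
$$\mG''(\theta h,0)[(k_1,0),(k_2,0)]=\alpha*k_1*k_2\quad\mbox{in }(-\infty,T).$$
Taking $k_1=k_2=e^{i\lambda t}$, $\lambda\in\R$, we find that $D^{-2}(e^{-i\lambda t}\alpha)$ has norm at most $MT$ in $L^2(0,T)$. Let $\chi$ be smooth, equal to $1$ for $t\le2T/3$ and to $0$ for $t\ge3T/4$. Then
$$\langle\alpha,\chi e^{-i\lambda t}\rangle=\langle D^{-2}(e^{-i\lambda t}\alpha),\chi''\rangle$$
is bounded uniformly in $\lambda$, $\theta$ and $h$. By Plancherel's theorem and causality, convolution with $\alpha$ is uniformly bounded in $L^2(0,\tau)$. Since $|h*h|\le r^2$, the claim follows from Taylor's formula.
\end{proof}

\section{The memory term}\label{s5}

Given $\bx\in X$, let $y=\mM(u[\bx])$, and let $\phi\in H^1(0,T)$ solve $\epsilon\phi'+\phi=\mW(y)+u_C$, $\phi(0)=\phi_0$. We set
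$$
\mT(\bx)=D_t(\phi u_A+u_B-q)\in L^2(0,T;H^{1/2}(\Gamma)).
$$
This map is causal. By Lemma \ref{linear} and (H4), $u$ solves Problem \ref{P1} if and only if $u=u[h,\xi]$ with $\xi=\mT(h,\xi)$.

\begin{lemma}\label{memory}
Let $y_j,\phi_j$ correspond to $\bx_j\in X$, $j=1,2$. With $C$ independent of $\sigma\ge\sigma_0$, we have
\begin{equation}\label{phi}
\|\phi_1'-\phi_2'\|_\sigma\le C\|y_1'-y_2'\|_\sigma .
\end{equation}
If $\|\bx_j\|_\sigma\le r_0$ for $j=1,2$, then
\begin{equation}\label{T}
\|\mT(\bx_1)-\mT(\bx_2)\|_\sigma\le C\sigma^{-1/2}\|\bx_1-\bx_2\|_\sigma .
\end{equation}
Moreover, Problem \ref{P1} has a unique solution for every $h\in L^2(0,T)$.
\end{lemma}

\begin{proof}
Condition (C), the equation for $\phi$ and $u_A\in H^1(0,T;H^{1/2}(\Gamma))$ give, for all $\tau\le T$,
$$
\|\mT(\bx_1)-\mT(\bx_2)\|_{L^2(0,\tau;H^{1/2})}\le C_1\|\phi_1'-\phi_2'\|_{L^2(0,\tau)}\le C_2\|y_1'-y_2'\|_{L^2(0,\tau)} .
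$$
By Theorem \ref{facts}(IV), the same inequalities hold in the weighted norms. By (\ref{V}) and Cauchy's inequality, the derivative of $\mM(V)$ with respect to $(\mu,\beta)$ is $O(|s|^{-1/2})$ for $\|(\mu,\beta)\|\le\rho/2$. So (\ref{hat}) and Theorem \ref{facts}(I) give $\|y_1'-y_2'\|_\sigma\le C\sigma^{-1/2}\|\bx_1-\bx_2\|_\sigma$, and (\ref{T}) follows.

For fixed $h$ and all large $\sigma$, the map $\xi\mapsto\mT(h,\xi)$ is therefore a contraction of the ball $\|\xi\|_\sigma\le r_0/2$ into itself. Any two fixed points lie in this ball when $\sigma$ is large.
\end{proof}

\section{Proof of the main result}\label{s6}

\begin{proof}[Proof of Theorem \ref{main}]
If $\Phi$ has order $\gamma$, then $\mathcal R\subset\mD_\gamma$. For $g\in\mD_\gamma$ and $k=D^\gamma(g-g^*)$, Problem \ref{P2} is equivalent to
\begin{equation}\label{system}
\mG(\bx)=k,\qquad\xi=\mT(\bx).
\end{equation}

(I) By Lemma \ref{Lambda}(I), the solutions of (\ref{system}) are the fixed points of
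$$
\mathcal P_k(\bx)=\Big(\Lambda^{-1}\big(k-\mathcal K\mT(\bx)-\mathcal N(\bx)\big),\ \mT(\bx)\Big).
$$
By Lemmas \ref{uniform} and \ref{memory}, in the ball $\|\bx\|_\sigma\le\delta\le r$ this map has Lipschitz constant at most $C(\delta+\sigma^{-1/2})$, where $C$ does not depend on $\delta,\sigma,k$. Fix $\delta$ with $C\delta\le1/4$. For all large $\sigma$ the Lipschitz constant is at most $1/2$ and $\|\mathcal P_k(0)\|_\sigma<\delta/2$. So there is exactly one fixed point in the ball. Any two solutions lie in it for large $\sigma$, and hence they coincide.

The same $\sigma$ works for all $k_1,k_2$ near $k$, and the fixed points satisfy $\|\bx_1-\bx_2\|_\sigma\le C\|k_1-k_2\|_\sigma$. Finally, $g\mapsto h$ is bijective, by the last statement of Lemma \ref{memory}.

(II) By Lemma \ref{Lambda}(I), no $\Lambda_\tau$ is onto. So its adjoint is not bounded below, and there is $\varphi_\tau\in L^2(0,\tau)$ with $\|\varphi_\tau\|=1$ and $\|\Lambda_\tau^*\varphi_\tau\|\le\tau$. The attainable $k$ form the union, over integers $j\ge1/T$, of the sets
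$$
\mathcal E_j=\{\mG(\bx):\ \xi=\mT(\bx),\ \|\bx\|_{L^2(0,1/j)}\le r\}.
$$
Fix $j$, take such an $\bx$, and let $\tau\to0$. By causality, we may set $\bx=0$ in $(\tau,T)$ in all estimates on $(0,\tau)$. From (\ref{T}) with $\sigma=1/\tau$ we get
$$\|\xi\|_{L^2(0,\tau)}\le\|\mT(0)\|_{L^2(0,\tau)}+C\tau^{1/2}.$$
Hence, by Lemmas \ref{uniform} and \ref{Lambda}(II),
$$
|(\mG(\bx),\varphi_\tau)|\le r\tau+C\tau^{1/2}+M\|\xi\|_{L^2(0,\tau)}\to0 ,
$$
uniformly in $\bx$. As $\|\varphi_\tau\|=1$, the closure of $\mathcal E_j$ contains no ball.

(III) Choose $\bx$ with $\Phi(u[\bx])\notin\mD_\gamma$, and let $\phi$ be as in Section \ref{s5}. Then
$$q=\phi u_A+u_B-Bu_0-u_0-1*\xi$$
satisfies (H4), and $(u[\bx],h)$ solves (\ref{direct}) for this $q$.
\end{proof}

\begin{remark}
{\rm Existence and uniqueness in (I) extend to two situations in which (C) may fail.

If $\Phi=\mM$, the output $\mW(g)$ is known, and we may replace $\mW$ by a constant operator. So $\mW$ can be arbitrary, provided $\mW(g)\in L^2(0,T)$.

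Next, let $\mW$ be a relay with values $0,1$ and a given initial state, which switches when $\re y$ reaches one of two distinct thresholds. Solve the problem first for a prescribed output $w$ with $|w|\le1$. The proof of (I) works with the same $\sigma$ for all such $w$, so $\|y'\|_{L^2(0,T)}\le C$. Since $\mathcal P_k$ is causal, the solution up to time $\tau$ depends only on $w$ up to time $\tau$. Thus the switching times are determined one after the other. By the bound on $y'$, consecutive ones are a fixed distance apart, and we reach $T$ in finitely many steps.}
\end{remark}

\section{Explicit criteria}\label{s7}

\begin{lemma}\label{symbol}
Suppose that $S$ is bounded for $s\in\Pi_{\sigma_0}$, $|\mu|<\rho$, $\|\beta\|_{H^{1/2}}<1$, and that $\partial_\mu S(s,0,0)\to\kappa$ as $\re s\to\infty$. Then $\Phi$ has order $\gamma$, and (\ref{crit}) holds if and only if $\kappa\ne0$.
\end{lemma}

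\begin{proof}
As $S(s,0,0)=0$, Schwarz's lemma gives $|S(s,\hat\bx)|\le C\|\hat\bx(s)\|$ in a half-plane. So $\mG(\bx)\in L^2(0,T)$. The operator norm of $\Lambda-\kappa$ with respect to $\|\cdot\|_\sigma$ tends to $0$ as $\sigma\to\infty$. If $\kappa\ne0$, it follows that $\Lambda$ is invertible. If $\kappa=0$, the uniform bound of Lemma \ref{Lambda}(I) is impossible, so $\Lambda$ is not onto.
\end{proof}

\begin{proof}[Proof of Theorem \ref{explicit}]
We check the assumptions of Lemma \ref{symbol}. We write $m=1+\mu$, and all remainders are uniform in $|\mu|<\rho$, $\|\beta\|_{H^{1/2}}<1$.

(I) Here $|\Phi(U)|\le C|s|^{-3/4}\|U\|_{(s)}$, so $S$ is bounded by (\ref{V}). Since $\|V_0\|_{(s)}\le C$, formula (\ref{dV}) gives
$$\partial_\mu S(s,0,0)=-s^{1/2}\,\Phi R(s,1)(0,Bu_0)+O(|s|^{-1/4}).$$
It remains to show that, for $\beta\in H^{1/2}(\Gamma)$,
$$s^{1/2}\,\Phi R(s,1)(0,\beta)\to\int_\Gamma\omega_\Gamma\sqrt{a_\nu}\,b_\nu^{-1}\beta\,d\sigma .$$
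These functionals are uniformly bounded on $H^{1/2}(\Gamma)$, so we may take $\beta$ smooth.

Let $d$ be the Euclidean distance from $\Gamma$, and set $\psi=d\,(\sum a_{ij}D_{x_i}d\,D_{x_j}d)^{-1/2}$ in a collar of $\Gamma$. By (H2), the sum has positive real part, so $\re(s^{1/2}\psi)\ge c|s|^{1/2}d$. Let $e$ be smooth, supported in the collar, and equal to $\sqrt{a_\nu}\,b_\nu^{-1}\beta$ on $\Gamma$. Set $\tilde U=s^{-1/2}e\exp(-s^{1/2}\psi)$. Since $\sum a_{ij}D_{x_i}\psi D_{x_j}\psi=1+O(d)$, the function $(s-A)\tilde U$ is bounded uniformly in $s$. Moreover, $B\tilde U+\tilde U=\beta+s^{-1/2}(Be+e)$ on $\Gamma$. Therefore $\|R(s,1)(0,\beta)-\tilde U\|_{(s)}\le C$, and this difference contributes $O(|s|^{-1/4})$. Finally, $s^{1/2}\Phi(\tilde U)\to\int_\Gamma\omega_\Gamma e\,d\sigma$, by dominated convergence.

(II) The conormal derivative differs from $a_\nu b_\nu^{-1}B$ by a tangential operator of order one, which maps $H^{1/2}(\Gamma)$ into $H^{-1/2}(\Gamma)$. So Green's formula gives
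$$\Big|\Phi(AU)-\int_\Gamma a_\nu b_\nu^{-1}\omega\,BU\,d\sigma\Big|\le C\|U\|_{H^1(\Omega)} .$$
We apply $\Phi$ to the equation for $V$, and use its boundary condition, (\ref{trace}) and (\ref{V}). We obtain
$$
s\Phi(V)=\Phi(s\hat f)+m\Phi(Au_0)+\int_\Gamma a_\nu b_\nu^{-1}\omega(\beta-\mu Bu_0)\,d\sigma+O(|s|^{-1/4}).
$$
Hence $S=\kappa\mu+\int_\Gamma a_\nu b_\nu^{-1}\omega\beta\,d\sigma+O(|s|^{-1/4})$, and we conclude by Cauchy's inequality.

(III) We choose the extension of $f$ smooth near $K$. Let $\chi\in C_0^\infty(\Omega)$ be equal to $1$ near $K$ and supported where the data are smooth. Set $F=u_0+\hat f$. By (\ref{rep}),
$$
\frac{u_0+V}s=\sum_{j=0}^{N+1}\frac{m^j}{s^{j+1}}A^j(\chi F)+\frac{m^{N+2}}{s^{N+2}}R(s,m)\big(A^{N+2}(\chi F),0\big)+U ,
$$
where $\|U\|_{(s)}\le C$ and $(s-mA)U=0$ near $K$. Let $\chi_1,\chi_2$ be cut-off functions supported in that neighbourhood, with $\chi_2=1$ near the support of $\chi_1$. Lemma \ref{resolvent} and (\ref{trace}) give
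$$\|\chi_1U\|_{(s)}\le C\|[A,\chi_1]U\|_{L^2}\le C|s|^{-1/2}\|\chi_2U\|_{(s)} .$$
By iteration, $\Phi(U)=O(|s|^{-\infty})$. Integration by parts gives $\chi F=\sum_{i\le N}s^{-i}\chi d_i+O(|s|^{-N-1})$ in every $C^k(\overline\Omega)$. Therefore
\begin{equation}\label{exp}
s^{-1}\Phi(u_0+V)=\sum_{i+j\le N}c_{ij}\,m^js^{-i-j-1}+O(|s|^{-N-2}).
\end{equation}
It follows that $S=\sum_{i+j=N}c_{ij}(m^j-1)+O(|s|^{-1})$, and we conclude as before.
\end{proof}

We complete the comparison with \cite{CG}. The regularity stated there requires one more condition when $Bu_0\ne0$. It enters that paper through the assumption $v^*_\Gamma\in H^{1/4,1/2}(\Sigma_T)$ of its Theorem 7.5.

\begin{proposition}\label{reg}
Assume (H1)--(H4), (C$'$) and (\ref{old}). Let $v_0\in H^1(\Omega)$, $u_C\in C([0,T])\cap BV([0,T])$, $q,u_A,u_B\in H^{5/4}(0,T;L^2(\Gamma))$ and $g\in\mD_2$. Then the solution satisfies
$$u\in H^2(0,T;L^2(\Omega))\cap H^1(0,T;H^2(\Omega))$$
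if and only if $Bu_0=0$ or $g''-\Phi(D_tf)\in H^{1/4}(0,T)$.
\end{proposition}

\begin{proof}
Since $\phi'\in C\cap BV\subset H^{1/4}$, we have $\xi\in H^{1/4,1/2}(\Sigma_T)$ (see \cite[Lemmas 7.2, 7.3]{CG}). Recall that extension by zero, and hence convolution with $h$, preserves $H^{1/4}$. The function $v=D_tu$ has transform $V$, which corresponds to the problem
$$
D_tv=Av+h*Av+D_tf+hAu_0,\qquad Bv+h*Bv+v=\xi-hBu_0,\qquad v(0)=v_0 .
$$
If $v\in H^{1,2}(Q_T)$, the trace theorem gives $hBu_0\in H^{1/4,1/2}(\Sigma_T)$. Conversely, suppose that $hBu_0$ is in this space. Subtract from $v$ a compactly supported element of $H^{1,2}(\R^+\times\Omega)$ with initial value $v_0$. Then Lemma \ref{resolvent} and Theorem \ref{facts}(I) give $v\in H^{1,2}(Q_T)$. So the regularity holds if and only if $Bu_0=0$ or $h\in H^{1/4}(0,T)$.

In any case $v\in H^{1/4}(0,T;L^2(\Omega))$, by (\ref{V}). As $\omega\in H^2_0(\Omega)$, the function $k=\Phi(Av)$, defined by integration by parts, lies in $H^{1/4}(0,T)$. The identity $\Phi(Au_0)h=g''-\Phi(D_tf)-k-h*k$ ends the proof.
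\end{proof}

\section{A body initially at rest}\label{s8}

We assume (H1)--(H6) and set $\varrho_0=\varrho(x_0)$ and
$$G(s,m)=\Phi R(s,m)(0,u_A),\qquad Y(s,m)=\mM R(s,m)(0,u_A).$$
By (\ref{rep}), $\hat g=\hat\phi\,G(s,1+\hat h)$ and $\hat y=\hat\phi\,Y(s,1+\hat h)$, for suitable extensions of $g$ and $y$. Both $Y$ and $\partial_mY$ are $O(|s|^{-1/2})$ for $|m-1|\le\rho/2$.

We need the behaviour of $G$ in a whole half-plane. We obtain it from the classical WKB construction and a weighted estimate of Agmon type \cite{Ag}.

\begin{lemma}\label{wkb}
There is $c_0\ne0$ such that, uniformly for $|m-1|<\rho$, as $\re s\to\infty$,
$$G(s,m)=c_0\,(sm)^{-1/2}e^{-\varrho_0\sqrt{s/m}}\big(1+O(|s|^{-1/2})\big).$$
\end{lemma}

\begin{proof}
Let $p=\sqrt{s/m}$. Since $\rho<1/4$, both $\re p$ and $\re(\bar p/m)$ are at least $c|p|$. The function $U=R(s,m)(0,u_A)$ solves $(p^2-A)U=0$, $(B+m^{-1})U=m^{-1}u_A$.

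Let first $x_0\in\Omega$. Near the shortest path from $y_0$ to $x_0$, we solve along the normal geodesics the transport equations
$$
2\partial_\varrho\alpha_j+(A\varrho)\alpha_j=A\alpha_{j-1},\qquad0\le j\le3,\quad\alpha_{-1}=0 .
$$
The initial values on $\Gamma$ are given by $\sqrt{a_\nu}\,\alpha_0=u_A$ and, for $j\ge1$, by $\sqrt{a_\nu}\,\alpha_j=-(B+m^{-1})\alpha_{j-1}$. Then $c_0:=\alpha_0(x_0)\ne0$. Let $\chi$ be a cut-off function equal to $1$ near the path, and set
$$
W=U-(mp)^{-1}\chi\,e^{-p\varrho}\sum_{j=0}^3p^{-j}\alpha_j,\qquad F=(p^2-A)W,\qquad\beta=(B+m^{-1})W .
$$
Near the path, $F$ and $\beta$ are $O(|p|^{-4}e^{-\varrho\re p})$. Elsewhere they are $O(e^{-\varrho\re p})$, and there $\varrho+\dist(\cdot,x_0)\ge\varrho_0+c$, by the uniqueness of the shortest path. So, with $w=\exp(-(\re p-1)\dist(\cdot,x_0))$,
$$
w|F|+w|\beta|\le C\varepsilon,\qquad\varepsilon:=|p|^{-4}e^{-\varrho_0\re p}.
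$$

Let $|\nabla W|_a^2=\sum a_{ij}D_{x_j}W\,\overline{D_{x_i}W}$ and $I=\int_\Omega w^2(|p|^2|W|^2+|\nabla W|_a^2)\,dx$. We multiply the equation by $\bar p\,w^2\overline W$, integrate by parts and take real parts. The principal terms give $(\re p)I$. Since $|\nabla w|_a\le(\re p-1)w$, the term containing $\nabla w$ is at most $(\re p-1)I$ in modulus. Hence
$$
I+c|p|\int_\Gamma w^2|W|^2d\sigma\le|p|\int_\Omega w^2|F||W|\,dx+|p|\int_\Gamma w^2|\beta||W|\,d\sigma ,
$$
and so $I\le C|p|\varepsilon^2$. In the ball $\mathcal B$ with centre $x_0$ and radius $1/|p|$ we have $w\ge c$. The rescaled interior $H^2$ estimate and $n\le3$ give
$$|W(x_0)|\le C|p|^{n/2}\big(\|W\|_{L^2(\mathcal B)}+|p|^{-2}\|F\|_{L^2(\mathcal B)}\big)\le C|p|\varepsilon ,$$
which proves the claim.

If $x_0\in\Gamma$, we make the same construction in a collar, with $\chi=1$ near the whole of $\Gamma$. Then $\|F\|_{L^2}+\|\beta\|_{H^{1/2}}=O(|p|^{-4})$, and Lemma \ref{resolvent} gives $\|W\|_{H^2}=O(|p|^{-7/2})$.
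\end{proof}

Thus $G=c_0s^{-1/2}e^{\ell(s,m)}$, with $\ell$ holomorphic. By Cauchy's inequality, for $|m-1|\le\rho/2$,
$$\partial_m\ell=\tfrac12\varrho_0s^{1/2}m^{-3/2}-\tfrac1{2m}+O(|s|^{-1/2}).$$
So, for $|m_j-1|\le\rho/2$ and large $\re s$,
\begin{equation}\label{Theta}
\ell(s,m_2)-\ell(s,m_1)=(m_2-m_1)\,\Theta(s,m_1,m_2),\qquad c\le\frac{|\Theta|}{1+\varrho_0|s|^{1/2}}\le C ,
\end{equation}
with $\Theta$ holomorphic.

\begin{proof}[Proof of Theorem \ref{rest}(I)]
We extend $\phi_j'$ and $h_j$ by zero, except that in case (a) we extend $h_1$ so that $h_1-h_2$ is the restriction to $\R^+$ of a compactly supported element of $H^{1/2}(\R)$. Let $m_j=1+\hat h_j$ and $\mL=\ell(s,m_2)-\ell(s,m_1)=(m_2-m_1)\Theta$.

We write $\Psi_1\sim\Psi_2$ if $\Psi_1-\Psi_2=O(e^{-T's})$ as $s\to+\infty$ in $\R$, for all $T'<T$. This relation is preserved by factors which are $O(e^{C\sqrt s})$. The equality of the measurements therefore gives
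\begin{equation}\label{ratio}
\hat\phi_1\sim\hat\phi_2e^{\mL}.
\end{equation}
We claim that there is a bounded holomorphic function $N$ in a half-plane such that
\begin{equation}\label{key}
\hat\phi_2\,(m_2-m_1)\sim N\,(\hat\phi_1-\hat\phi_2).
\end{equation}

In case (a), the duality of $H^{1/2}(\R)$ and $H^{-1/2}(\R)$ gives
$$
|m_2-m_1|^2\le C\int_\R\frac{d\lambda}{(1+|\lambda|)\,|s+i\lambda|^2}\le\frac C{|s|\re s}+\frac{C\log(2+|s|)}{|s|^2}.
$$
So $\mL\to0$ as $\re s\to\infty$. The same holds in case (b), where $\Theta$ is bounded. In both cases (\ref{key}) follows from (\ref{ratio}), with $N=\Theta^{-1}\mL/(e^\mL-1)$.

In case (c), the functions $\phi_j'$ are continuous and of bounded variation in $[0,T]$, with the same value $\phi'(0)\ne0$ at the origin. So $s^2\hat\phi_j\to\phi'(0)$ and $\eta:=\hat\phi_1/\hat\phi_2-1\to0$ as $\re s\to\infty$. On the real axis $\mL\to0$, because $s^{1/2}\hat k(s)\to0$ there for every $k\in L^2$. Hence (\ref{ratio}) implies $\mL\sim\log(1+\eta)$, and (\ref{key}) holds with $N=\Theta^{-1}\log(1+\eta)/\eta$.

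Now write $Y(s,m_2)-Y(s,m_1)=(m_2-m_1)\tilde Y$, where $\tilde Y=O(|s|^{-1/2})$. By (\ref{key}),
$$
\hat y_1-\hat y_2\sim\big(Y(s,m_1)-N\tilde Y\big)(\hat\phi_1-\hat\phi_2).
$$
Both sides are holomorphic and polynomially bounded in a half-plane, so their inverse transforms agree for $t<T$. Theorem \ref{facts}(I) and (\ref{phi}) give, for all large $\sigma$,
$$
\|y_1'-y_2'\|_\sigma\le C_1\sigma^{-1/2}\|\phi_1'-\phi_2'\|_\sigma\le C_2\sigma^{-1/2}\|y_1'-y_2'\|_\sigma .
$$
Therefore $y_1=y_2$ and $\phi_1=\phi_2$. By (\ref{key}), $\hat\phi_1(m_2-m_1)\sim0$, that is, $\phi_1*(h_1-h_2)=0$ in $(0,T)$. Titchmarsh's theorem gives $h_1=h_2$ in $(0,T-\tau_0)$. Finally, $\hat u_1-\hat u_2$ is the product of $\hat\phi_1(m_2-m_1)$ and a polynomially bounded function, so $u_1=u_2$.
\end{proof}

The proof needs to exclude the resonance $\mL\in2\pi i\mathbb Z\setminus\{0\}$. The counterexample places the control at frequencies where this resonance occurs.

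\begin{proof}[Proof of Theorem \ref{rest}(II)]
Take $\Omega=(-1,1)$, $A=D_x^2$, $u_A=1$, $x_0=1/2$ and $\mM(u)=u(1)$. Lemma \ref{wkb} at the boundary point $1$, together with Cauchy's inequality, gives
\begin{equation}\label{Y}
|Y(s,m)-Y(s,1)|\ge c|s|^{-1/2}|m-1|
\end{equation}
for $|m-1|\le\rho/2$ and large $\re s$.

For $\re v>0$ let $E(v)=c\int_v^{+\infty}\exp(-\theta^{1/2}-\theta^{-1/2})\,d\theta$, with $c$ such that $E(0)=1$. This function is holomorphic and bounded. It is $1+O(|v|^\infty)$ at $0$ and $O(|v|^{-\infty})$ at infinity. Fix $\delta>0$ with $4\delta<1-2\alpha$, let $\lambda_k=2^k$, and define
$$
\mL(s)=\sum_{k\ge1}\sum_\pm\pm2\pi i\,E\Big(\frac{s\mp i\lambda_k}{\lambda_k^{4\delta}}\Big),\qquad
\hat\phi_2(s)=\sum_{k\ge1}\sum_\pm\lambda_k^{-4}E\Big(\frac{s\mp i\lambda_k}{\lambda_k^{2\delta}}\Big),\qquad\hat\phi_1=\hat\phi_2e^{\mL}.
$$
These functions are real for real $s$. In $\Pi_1$, $\mL$ is bounded and $\hat\phi_j=O(|s|^{-4})$. So $\phi_j$ is real, of class $C^2$, and $\phi_j(0)=0$. In the discs $|s\mp i\lambda_k|\le\lambda_k^{3\delta}$ we have $\mL=\pm2\pi i+O(|s|^{-\infty})$. Outside all these discs, $\hat\phi_2=O(|s|^{-\infty})$. Hence $\hat\phi_1-\hat\phi_2=O(|s|^{-\infty})$ in $\Pi_1$, and $\phi_1-\phi_2$ is smooth and flat at $t=0$.

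As $\re s\to\infty$, the function $s^{-1/2}(\ell(s,m)-\ell(s,1)-\mL(s))$ tends uniformly to $\varrho_0(1-m^{-1/2})$. By Rouch\'e's theorem, for large $\re s$ it has exactly one zero $m(s)$ in $|m-1|<\rho/2$. This zero is holomorphic in $s$ and real for real $s$. By (\ref{Theta}), $|m(s)-1|$ is comparable with $|s|^{-1/2}|\mL(s)|$.

The $L^2$ norm of $|s|^{\alpha-1/2}\mL$ on vertical lines in $\Pi_1$ is at most $C\sum\lambda_k^{\alpha-1/2+2\delta}<\infty$. So $m-1=\hat h_2$, with $h_2$ real and in $H^\alpha(0,T)$. Let $h_1=0$ and $u_j=u[h_j,\phi_j'u_A]$. By construction $\hat\phi_1G(s,1)=\hat\phi_2G(s,m(s))$, so $\Phi(u_1)=\Phi(u_2)$.

It remains to find one thermostat which produces both controls. At the points $s_k=i\lambda_k+\lambda_k^\delta$, for large $k$, we have $|\hat\phi_j|\ge c\lambda_k^{-4}$ and $|\hat h_2|\ge c\lambda_k^{-1/2}$. These bounds are not exponentially small in $\re s_k$, so neither $\phi_1$ nor $h_2$ vanishes in an initial interval. Let $y_j=\mM(u_j)$ and $d(t)=\max_{[0,t]}|y_1-y_2|$. By (\ref{Y}), for large $k$,
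$$
c\lambda_k^{-5}\le|\hat y_1(s_k)-\hat y_2(s_k)|\le d(t)+C\exp(-t\lambda_k^\delta/2).
$$
Choosing $\lambda_k\in[t^{-2/\delta},2t^{-2/\delta})$ for small $t$, and using that $d$ is nondecreasing, we obtain $d(t)\ge ct^{10/\delta}$ in $(0,T]$.

The function $w=\epsilon(\phi_1-\phi_2)'+\phi_1-\phi_2$ is smooth and flat at $0$. So $w/d$ extends continuously by $0$ at the origin. Summing over dyadic intervals, we see that it has bounded variation. Therefore
$$
\mW(y)(t)=\frac{w(t)}{d(t)}\,\max_{[0,t]}|y-y_2|
$$
satisfies (C$'$), with $\mW(y_1)=w$ and $\mW(y_2)=0$. With $u_C=\epsilon\phi_2'+\phi_2$, both $(u_1,h_1)$ and $(u_2,h_2)$ solve Problem \ref{P2}.
\end{proof}

\begin{thebibliography}{99}

\bibitem{Ag} S. Agmon, {\it Lectures on Exponential Decay of Solutions of Second-Order Elliptic Equations}, Princeton University Press (1982).

\bibitem{AV} M. S. Agranovich, M. I. Vishik, ``Elliptic problems with a parameter and parabolic problems of general type'', Russian Math. Surveys {\bf 19} (1964), no.~3, 53--157.

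\bibitem{AIW} S. A. Avdonin, S. A. Ivanov, J. M. Wang, ``Inverse problems for the heat equation with memory'', arXiv:1612.02129.

\bibitem{Bu} A. L. Bukhgeim, ``Inverse problems of memory reconstruction'', J. Inverse Ill-Posed Probl. {\bf 1} (1993), 193--205.

\bibitem{CG} C. Cavaterra, D. Guidetti, ``Identification of a convolution kernel in a control problem for the heat equation with a boundary memory term'', Ann. Mat. Pura Appl. {\bf 193} (2014), 779--816. Statements are quoted from arXiv:1310.5053.

\bibitem{CG2} C. Cavaterra, D. Guidetti, ``Identification of a source factor in a control problem for the heat equation with a boundary memory term'', Math. Methods Appl. Sci. {\bf 38} (2015), 4818--4839.

\bibitem{CoGu} F. Colombo, D. Guidetti, ``A global in time existence and uniqueness result for a semilinear integrodifferential parabolic inverse problem in Sobolev spaces'', Math. Models Methods Appl. Sci. {\bf 17} (2007), 537--565.

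\bibitem{Gu} D. Guidetti, ``Some inverse problems of identification for integrodifferential parabolic systems with a boundary memory term'', Discrete Contin. Dyn. Syst. Ser. S {\bf 8} (2015), 749--756.

\bibitem{Ja} J. Janno, ``Nonlinear equations with operators satisfying generalized Lipschitz conditions in scales'', Z. Anal. Anwend. {\bf 18} (1999), 287--295.

\bibitem{JW} J. Janno, L. von Wolfersdorf, ``Inverse problems for memory kernels by Laplace transform methods'', Z. Anal. Anwend. {\bf 19} (2000), 489--510.

\bibitem{KKL} A. Katchalov, Y. Kurylev, M. Lassas, {\it Inverse Boundary Spectral Problems}, Chapman \& Hall/CRC (2001).

\bibitem{LM} J. L. Lions, E. Magenes, {\it Non-Homogeneous Boundary Value Problems and Applications}, vol.~II, Springer-Verlag (1972).

\bibitem{LS} A. Lorenzi, E. Sinestrari, ``An inverse problem in the theory of materials with memory'', Nonlinear Anal. {\bf 12} (1988), 1317--1335.

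\bibitem{SSV} Y. V. Semenova, V. Semenov, N. Vasylyeva, ``On an analytical and numerical approach to the identification of memory kernels in thermomechanics'', arXiv:2612.18713.

\bibitem{Ti} E. C. Titchmarsh, ``The zeros of certain integral functions'', Proc. London Math. Soc. (2) {\bf 25} (1926), 283--302.

\bibitem{Vi} A. Visintin, {\it Differential Models of Hysteresis}, Springer-Verlag (1994).

\end{thebibliography}
\end{document}
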